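\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Laminar Round Jets]{Self-Similarity of Laminar Round Jets\\ via a Hidden Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a round jet that discharges into a liquid at rest and obeys the axisymmetric boundary-layer equations. For nozzle profiles of arbitrary size, including the uniform and the parabolic one, we construct a global weak solution and prove that every weak solution approaches the similarity solution found by Schlichting in 1933. If that solution is centered at a suitable virtual origin, the relative error at distance $x$ is $O(x^{-3})$, as predicted by formal asymptotics. The exponent is optimal, and the virtual origin is given by an explicit integral of the nozzle profile. We also show that Schlichting's jet is the only one issuing from a point source. The governing equation is nonlocal and degenerate, and the proofs rest on a quantity that measures the distance from self-similarity and nevertheless obeys a maximum principle. We know of no earlier proof of convergence to Schlichting's jet.

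{\bf Keywords.} Boundary-layer equations, Submerged jet, Self-similarity, Virtual origin, Maximum principle

{\bf Primary AMS code.} 76D10, 76D25, 35K65, 35B40, 35B50, 35Q35
\end{abstract}

\tableofcontents

\section{Introduction}

A liquid that leaves a circular nozzle and enters a reservoir of the same liquid drags its surroundings along, spreads, and slows down. This is one of the basic examples of a free shear flow. At large Reynolds number the jet is slender, and its laminar regime is described by the boundary-layer equations. In 1933 Schlichting \cite{Sch} solved these equations in closed form for a point source of momentum. His solution is self-similar: its width grows like the distance $x$ from the source, its axial speed decays like $1/x$, and its volume flux equals $8\pi\nu x$, whatever the strength of the source. It is the large Reynolds number limit of the exact Navier--Stokes jets of Landau \cite{Lan} and Squire \cite{Squ}.

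The usefulness of this solution depends on the belief that a jet from a real nozzle forgets its initial profile and approaches it. The belief is well supported by experiments, beginning with those of Andrade and Tsien \cite{AT}, provided the point source is placed at a {\it virtual origin} behind the nozzle. Corrections to the similarity law have been computed by many authors, and we refer to the review \cite{GZ}. Revuelta, S\'anchez and Li\~n\'an \cite{RSL} argued, by a perturbation expansion, that the displaced point source describes a round jet with relative error of order $x^{-3}$, and they computed the displacement numerically.

The corresponding questions in the plane have rigorous answers. For the layer along a wall, Oleinik's existence theory \cite{OS} is complemented by Serrin's theorem \cite{Ser} on convergence to the similarity profile, and by quantitative results such as \cite{Iy,WZ}. For the plane jet, von Mises variables lead to the porous medium equation, whose solutions approach the point-source solution \cite{Vaz}. The round jet is harder. In von Mises variables its diffusion coefficient contains the radius of the streamline, which is an integral of the reciprocal of the unknown. The comparison argument between two solutions, on which \cite{Ser} and much of \cite{Vaz} are built, is then no longer available. The closest rigorous work we know is that of Belonosov and Pukhnachov \cite{BP}. They treat the resulting integro-differential equation for a jet that leaves a tube into free space, and prove existence, uniqueness and stabilization of bounded solutions. A submerged jet has the further difficulty that it entrains fluid, so that the range of the stream function is itself unknown.

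The purpose of this article is to prove that Schlichting's solution does attract submerged round jets, and to find the exact rate.

Let us describe the results and the method. We admit every bounded nozzle profile of finite flux that is nonincreasing in the radius up to a constant factor. No smallness or smoothness is required. Such a profile generates a global weak solution (Theorem \ref{t:ex}). For {\it every} weak solution, the volume flux differs from $8\pi\nu x$ by at most four times the nozzle flux, and in each cone around the axis the velocity agrees with the displaced Schlichting jet up to a relative error $O(x^{-3})$ (Theorem \ref{t:main}). The displacement is
\begin{equation}\label{e:x0dim}
\frac{\int_0^\infty\psi_0\,u_0^2\,r\dd r}{\nu\int_0^\infty u_0^2\,r\dd r}\,,
\end{equation}
where $u_0$ is the velocity at the nozzle and $\psi_0$ is its stream function. Any other displacement gives an error of exact order $x^{-1}$, and for the uniform profile the exponent $3$ cannot be raised (Theorem \ref{t:sharp}). Finally, Schlichting's jet is the only solution issuing from a point (Theorem \ref{t:point}).

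Besides momentum, the flow has a second invariant, the first moment of the momentum with respect to the stream function. We do not claim it as new; see \cite{GZ,Yav} for such ``hidden'' integrals in the mechanics literature. Our main observation is that the partial integrals of the two invariants can be combined with the velocity into a function $D$ with two properties. It vanishes exactly on Schlichting's solutions, and it solves a {\it linear, local} parabolic equation without zero-order term. Thus $D$ obeys a maximum principle. The resulting bounds already give convergence. The sharp rate is more delicate, because we have no control of the diffusion coefficient from below near the edge of the jet. We obtain it from a weighted $L^p$ estimate with $p$ close to $1$, together with a separate argument showing that the edge quickly forgets its past.

Some questions remain. We do not prove uniqueness for a given nozzle profile; our estimates hold for all solutions and do not need it. We prove smoothness only in the part of the jet whose flux is less than $8\pi\nu x$, and outside it the equations hold in the weak sense. Moreover, all our statements concern the boundary-layer equations. The Navier--Stokes counterpart of Theorem \ref{t:point} is \v Sver\'ak's conjecture that Landau's jets are the only nontrivial steady flows in $\R^3\setminus\{0\}$ bounded by a multiple of the inverse distance to the origin \cite{Sv,KT,SZ}. We do not settle that conjecture.

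The paper is organized as follows. Section \ref{s:form} states the equations and the problem. Section \ref{s:fun} defines weak solutions and collects their basic properties. The maximum principle is proved in Section \ref{s:max}. In Section \ref{s:an} we use it to estimate $D$, first uniformly and then with the sharp decay. The main theorems are in Section \ref{s:res}, and the construction of solutions is given in the Appendix.

\section{Formulation of the Problem}\label{s:form}

Let $x>0$ be the distance from the nozzle, $r$ the distance from the axis, and $u,v$ the axial and radial velocities. For a jet in a liquid at rest, of kinematic viscosity $\nu$, the boundary-layer equations read
\begin{equation}\label{e:phys}
\begin{gathered}
uu_x+vu_r=\frac\nu r(ru_r)_r\,,\qquad (ru)_x+(rv)_r=0\,,\\
v=u_r=0\ \text{ at } r=0\,,\qquad \lim_{r\to\infty}u=0\,,\qquad u(0,r)=u_0(r)\,.
\end{gathered}
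\end{equation}
Replacing $\nu x$ by $x$ and $v/\nu$ by $v$, we may take $\nu=1$. Following von Mises, we use the stream function $\psi=\int_0^ru\,r'\dd r'$ as independent variable in place of $r$. Then $uu_x+vu_r$ becomes $uu_x$, the operator $r^{-1}\partial_r$ becomes $u\,\partial_\psi$, and \eqref{e:phys} turns into
\begin{equation}\label{e:vm}
u_x=(2au_\psi)_\psi\,,\qquad a:=su\,,\qquad s(x,\psi):=\int_0^\psi\frac{\dd\eta}{u(x,\eta)}=\frac{r^2}{2}\,.
\end{equation}
Conversely, a smooth positive solution of \eqref{e:vm} yields a classical solution of the differential equations in \eqref{e:phys} through $r=\sqrt{2s}$ and $v=u\,\partial_xr$.

The jet occupies an interval $0\le\psi<Q(x)$, where $2\pi Q(x)$ is its volume flux, and we set $u=0$ for $\psi>Q(x)$. Its momentum flux is $2\pi M$, where $M=\int u\dd\psi$. In these variables Schlichting's solution is
\begin{equation}\label{e:U}
U(x,\psi)=\frac{3M}{64x^3}\,(4x-\psi)_+^2\,,\qquad s=\frac{16x^2\psi}{3M(4x-\psi)}\,,\qquad a=\frac{\psi(4x-\psi)}{4x}\,,
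\end{equation}
and in the physical ones it is
\begin{equation}\label{e:Uphys}
U^\sharp(x,r)=\frac{3M}{4x}\Big(1+\frac{3Mr^2}{32x^2}\Big)^{-2}.
\end{equation}

By a {\it nozzle profile} we mean a bounded function $u_0=u_0(\psi)$ that is positive on an interval $(0,Q_0)$, with $0<Q_0<\infty$, vanishes for $\psi>Q_0$, and satisfies
\begin{equation}\label{e:kappa}
u_0(\psi_1)\ge\kappa\,u_0(\psi_2)\quad\text{for a.e. }\psi_1<\psi_2\,,
\end{equation}
for some $\kappa\in(0,1]$. We put
\begin{equation}\label{e:x0}
M:=\int_0^\infty u_0\dd\psi\,,\qquad x_0:=\frac1M\int_0^\infty\psi u_0\dd\psi\in(0,Q_0)\,.
\end{equation}
In dimensional form, $x_0$ is the quantity \eqref{e:x0dim}. We want to show that $u(x,\cdot)$ behaves like $U(x+x_0,\cdot)$ as $x\to\infty$.

\begin{rem}
Condition \eqref{e:kappa} holds with $\kappa=1$ for every profile that is nonincreasing in $r$. It also holds for coaxial jets whose core is slower than the outer stream but has speed bounded away from zero. For a nozzle of radius $b$ and mean speed $V$, formula \eqref{e:x0dim} gives $Vb^2/(4\nu)$ for the uniform profile and $Vb^2/(5\nu)$ for the parabolic one.
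\end{rem}

\section{Functional Background}\label{s:fun}

Let $L^1_1:=L^1((0,\infty);(1+\psi)\dd\psi)$, and let $\cM_\kappa$ be the closed convex set of nonnegative $f\in L^1_1$ that satisfy \eqref{e:kappa}. Integrals without limits are taken over $0<\psi<\infty$, and $\|\cdot\|_q$ is the norm of $L^q(0,\infty)$.

For $f\in\cM_\kappa$ the set $\{f>0\}$ is, up to a null set, an interval $(0,Q)$. We define $a=a[f]$ by \eqref{e:vm} on this interval and by $0$ outside it. From \eqref{e:kappa} we get
\begin{equation}\label{e:basic}
0\le a\le\frac\psi\kappa\,,\qquad \psi f(\psi)\le\frac1\kappa\int f\,,\qquad \psi^2f(\psi)\le\frac2\kappa\int\eta f(\eta)\dd\eta\,.
\end{equation}

\begin{defi}
A {\rm jet} is a nonzero function $u\in C((0,\infty);L^1_1)$, with values in some $\cM_\kappa$, such that:
\begin{itemize}
\item[(i)] for $0<x_1<x_2$, $u$ is bounded and $\psi^{1/2}u_\psi$ is square integrable on $(x_1,x_2)\times(0,\infty)$;
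\item[(ii)] $\iint(u\chi_x-2au_\psi\chi_\psi)\dd\psi\dd x=0$ for all $\chi\in C^\infty_0((0,\infty)\times[0,\infty))$.
\end{itemize}
The jet {\rm issues from} the nozzle profile $u_0$ if, in addition, $u$ is bounded for $0<x<1$ and $u(x)\to u_0$ in $L^1_1$ as $x\to0$.
\end{defi}

Condition (ii) is the weak form of \eqref{e:vm}, and it expresses that no momentum is lost at the axis or at the edge. The following theorem is proved in the Appendix.

\begin{theo}\label{t:ex}
For every nozzle profile there is at least one jet issuing from it.
\end{theo}

We next record the two conservation laws.

\begin{lem}\label{l:cons}
Let $u$ be a jet and set $q:=2au_\psi$. There are constants $M>0$ and $x_0\ge0$ such that
\begin{equation}\label{e:cons}
\int u=M\,,\qquad\int\psi u=M(x+x_0)\qquad\text{for all }x>0\,.
\end{equation}
If $u$ issues from $u_0$, they are given by \eqref{e:x0}. Moreover, the functions $n_0:=\int_\psi^\infty u\dd\eta$ and $n_1:=\int_\psi^\infty\eta u\dd\eta$ satisfy, in the sense of distributions,
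\begin{equation}\label{e:tails}
(au)_\psi=u+q\,,\qquad (n_0)_x=-q\,,\qquad (n_1)_x=n_0+au-\psi q\,.
\end{equation}
\end{lem}

\begin{proof}
For a.e.\ $x$, the function $u(x,\cdot)$ is locally absolutely continuous on $(0,\infty)$. On $(0,Q(x))$ we have $(su^2)_\psi=u+q$. By \eqref{e:basic}, $su^2=au\le\psi u/\kappa$ tends to $0$ at $\psi=0$, and at $Q(x)$ if this is finite. Since $q$ is locally integrable, \eqref{e:tails}$_1$ follows. Condition (ii) therefore gives
$$
\frac{\rm d}{{\rm d}x}\int u\chi=\int(au\chi''+u\chi')\qquad\text{for }\chi\in C_0^\infty([0,\infty))\,.
$$
Let $\chi_1$ be a cut-off function equal to $1$ near $0$. We take $\chi=\chi_1(\psi/L)$ and $\chi=\psi\chi_1(\psi/L)$, and let $L\to\infty$. As $a\le\psi/\kappa$, this proves \eqref{e:cons}.

Again by (ii), $\partial_x\int_0^\psi u=q$ and $\partial_x\int_0^\psi\eta u=\psi q-\int_0^\psi q$. Together with \eqref{e:cons} and \eqref{e:tails}$_1$, these give the last two identities.
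\end{proof}

We shall use three classical interior estimates \cite{LSU,Lieb} for weak solutions of a uniformly parabolic equation
$$
h_x={\rm div}(A\nabla h)+\beta\cdot\nabla h+\gamma h
$$
with bounded measurable coefficients in a cylinder. They hold on any smaller cylinder with the same top.
\begin{itemize}
\item The supremum of $|h|$ is bounded by a multiple of the $L^p$ norm of $h$ on the larger cylinder, for every $p\ge1$.
\item A H\"older norm of $h$ is bounded by a multiple of $\sup|h|$.
\item If $\beta=\gamma=0$ and $A$ belongs to the parabolic H\"older class of order $k+\alpha$, then $h$ is bounded in the class of order $k+1+\alpha$.
\end{itemize}

\begin{lem}\label{l:reg}
If a jet satisfies $0<c_1\le u\le c_2$ on $(x_1,x_2)\times(0,\psi_1)$, then it is smooth on $(x_1,x_2]\times[0,\psi_1)$. On each compact subset, all derivatives of $u$ and of $A:=a/\psi$ are bounded in terms of $c_1$, $c_2$ and the geometry.
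\end{lem}

\begin{proof}
Put $\psi=|y|^2$ with $y\in\R^2$. Then \eqref{e:vm} reads $u_x=\frac12{\rm div}(A\nabla u)$, where
$$
A(x,y)=u(x,y)\int_0^1\frac{\dd\theta}{u(x,\sqrt\theta\,y)}\in\Big[\frac{c_1}{c_2},\frac{c_2}{c_1}\Big]\,.
$$
Hence $u$ is locally H\"older continuous. On cylinders centered at $y=0$ the coefficient $A$ is as regular as $u$, so the last estimate above can be iterated. Finally, a smooth radial function of $y$ is a smooth function of $|y|^2$.
\end{proof}

For $\sigma>0$, the function $\sigma u(\sigma x,\sigma\psi)$ is again a jet, with coefficient $A(\sigma x,\sigma\psi)$. This allows us to use Lemma \ref{l:reg} uniformly at large $x$.

\section{A General Maximum Principle for Round Jets}\label{s:max}

Let $u$ be a jet and let $\xi\in\R$ be a trial position of the virtual origin. We write $t=x+\xi$ and $\ell=4t-\psi$, and define the {\it defect}
\begin{equation}\label{e:D}
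D_\xi:=\psi\ell u-4\tau_\xi\,,\qquad\tau_\xi:=\int_\psi^\infty(\eta-t)\,u\dd\eta\,.
\end{equation}
The dependence on $\xi$ is affine:
\begin{equation}\label{e:P}
D_\xi=D_0+4\xi P\,,\qquad P:=\psi u+\int_\psi^\infty u\dd\eta\ge0\,.
\end{equation}
By \eqref{e:basic}, $P\le M(1+1/\kappa)$, and $D_\xi$ is bounded when $x$ stays in a bounded set. The next lemma contains the identity on which everything else depends.

\begin{lem}\label{l:id}
For every $\xi$,
\begin{equation}\label{e:Dpsi}
(D_\xi)_\psi=\psi j\,,\quad\text{where }j:=2u+\ell u_\psi\,,\qquad\text{and}\qquad D_\xi(x,0)=4M(\xi-x_0)\,.
\end{equation}
Moreover, $F=D_\xi$ and $F=P$ are weak solutions, in $(0,\infty)^2$, of
\begin{equation}\label{e:lin}
F_x=2\psi^2\Big(\frac{a}{\psi^2}F_\psi\Big)_\psi\,.
\end{equation}
\end{lem}

\begin{proof}
Differentiation and \eqref{e:cons} give \eqref{e:Dpsi}. Since $D_\xi=\psi\ell u+4tn_0-4n_1$ and $u_x=q_\psi$, from \eqref{e:tails} we obtain
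$$
(D_\xi)_x=\psi\ell q_\psi+(3\psi-\ell)q+4\psi u-4au\,.
$$
On the other hand, $2a\psi^{-2}(D_\xi)_\psi=(4au+\ell q)/\psi$, and by \eqref{e:tails}$_1$
$$
\psi^2\Big(\frac{4au+\ell q}{\psi}\Big)_\psi=\psi\,(4u+3q+\ell q_\psi)-4au-\ell q\,.
$$
The two expressions coincide. The statement on $P$ follows from \eqref{e:P}.
\end{proof}

Since $j=\ell^3(u/\ell^2)_\psi$, the defect is independent of $\psi$ precisely where $u$ has the quadratic profile \eqref{e:U}.

Away from $\psi=0$, the functions $D_\xi$ and $P$ lie locally in $L^2(H^1)$, and their $x$-derivatives lie locally in $L^2(H^{-1})$. We may therefore test \eqref{e:lin} with Lipschitz functions of the solution and use the usual chain rule, even though $a$ may vanish.

\begin{theo}\label{t:max}
Let $F=D_\xi$ or $F=-D_\xi$, and let $k$ be strictly larger than the constant $F(x,0)$. If $F(x_1,\cdot)\le k$ for some $x_1>0$, then $F(x,\cdot)\le k$ for all $x>x_1$. If $u$ issues from a nozzle profile, the same is true for $x_1=0$.
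\end{theo}

\begin{proof}
We work on a bounded interval $x_1\le x\le x_2$. There $u$ is bounded, so $|F(x,\psi)-F(x,0)|\le C\psi$. Thus $H:=(F-k)_+$ is bounded and vanishes in a fixed neighborhood of $\psi=0$. Let $\chi=\chi_1(\psi/L)$ be as in the proof of Lemma \ref{l:cons}. Testing \eqref{e:lin} with $\chi^2H/\psi^2$, we find
$$
\frac12\frac{\rm d}{{\rm d}x}\int\frac{\chi^2H^2}{\psi^2}=-2\int\frac a{\psi^2}H_\psi\,(\chi^2H_\psi+2\chi\chi'H)\le2\int\frac{a\,\chi'^2H^2}{\psi^2}\le\frac C{L^2}\,.
$$
Hence $\int H^2/\psi^2$ is nonincreasing. By dominated convergence it is continuous up to $x=x_1$, where it vanishes.
\end{proof}

\section{Analysis of the Defect}\label{s:an}

In this section $u$ is a jet issuing from a nozzle profile $u_0$, and $D:=D_{x_0}$. In particular $D(x,0)=0$. We set
$$
T:=x+Q_0+1\,,\qquad\lambda:=4T-\psi\,,\qquad\varphi:=\frac{\psi^2\lambda^2}{T^4}\,,\qquad a_*:=\frac{\psi\lambda}{4T}\,.
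$$
The variable $\lambda$ measures, up to a bounded amount, the distance from the edge of the jet. The constants $c,C>0$ may depend on the jet, but not on $x$ or $\psi$.

\subsection{Entrainment and Behavior near the Axis}

\begin{lem}\label{l:edge}
For all $x>0$,
\begin{equation}\label{e:DP}
|D|\le4Q_0P\,,\qquad 4x\le Q(x)\le4(x+Q_0)\,,\qquad P\le C\,\frac{\lambda^2}{T^2}\,.
\end{equation}
In particular, $u=D=P=0$ for $\lambda<4$. The jet is smooth and positive in
$$
\Omega:=\{(x,\psi):\ x>0,\ 0\le\psi<4x\}\,.
$$
\end{lem}

\begin{proof}
At $x=0$, definition \eqref{e:D} shows that $D_0\le0$ and $D_{Q_0}\ge0$. On the axis both inequalities are strict, because $0<x_0<Q_0$. By Theorem \ref{t:max} they persist for all $x$, and \eqref{e:P} gives \eqref{e:DP}$_1$. For $\psi>4(x+Q_0)$ both terms of $D_{Q_0}$ are nonpositive. They must then vanish, so $Q(x)\le4(x+Q_0)$.

For any $\xi$ and $0<\psi<4t$ we have the identity
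\begin{equation}\label{e:tau}
\Big(\frac{\tau_\xi}{\psi\ell^3}\Big)_\psi=-\frac{(\psi-t)\,D_\xi}{\psi^2\ell^4}\,.
\end{equation}
Take first $\xi=0$. By \eqref{e:cons}, $\tau_0(x,x)\ge\int(\eta-x)u\dd\eta=Mx_0$. Since $D_0\le0$, it follows that
$$
\tau_0(x,\psi)\ge Mx_0\,\frac{\psi(4x-\psi)^3}{27x^4}\qquad\text{for }x<\psi<4x\,.
$$
On the other hand $\tau_0\le8T^2u/\kappa$, by \eqref{e:kappa} and the bound on $Q$. Using \eqref{e:kappa} once more for $\psi\le x$, we see that $u$ is locally bounded away from zero in $\Omega$. Thus $Q(x)\ge4x$, and Lemma \ref{l:reg} gives smoothness.

Take next $\xi=Q_0+1$, so that $t=T$, $\ell=\lambda$ and $D_\xi\ge0$. As $\tau_\xi(x,T)\le MT$, identity \eqref{e:tau} gives $\tau_\xi\le M\psi\lambda^3/(27T^3)$ for $T<\psi<4T$. Therefore
$$
\int_\psi^\infty u\le\frac{\tau_\xi}{T}\le C\frac{\lambda^3}{T^3}\quad(2T\le\psi<4T)\,,\qquad
u(\psi)\le\frac1{\kappa\lambda}\int_{\psi-\lambda}^\infty u\le C\frac{\lambda^2}{T^3}\quad(3T\le\psi<4T)\,.
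$$
This proves \eqref{e:DP}$_3$ for $\psi\ge3T$. For $\psi\le3T$ it holds because $P$ is bounded.
\end{proof}

The following one-sided estimate plays the role that the inequality of Aronson and B\'enilan \cite{AB} has for the porous medium equation.

\begin{lem}\label{l:AB}
For every $x>0$ the function $u(x,\psi)/(4x-\psi)^2$ is nondecreasing in $\psi\in[0,4x)$. The function $xu(x,0)$ is nondecreasing and does not exceed $3M/4$. For each $\delta>0$,
\begin{equation}\label{e:two}
c_\delta\le x\,u(x,\psi)\le C\qquad\text{if }x\ge1\,,\ \ 0\le\psi\le(4-\delta)x\,.
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{e:lin} and using \eqref{e:Dpsi}, we find that, for every $\xi$,
$$
j_x=2(aj)_{\psi\psi}=2aj_{\psi\psi}+4a_\psi j_\psi+2a_{\psi\psi}j\qquad\text{in }\Omega\,.
$$
Let $\xi=-x_1<0$ and consider the compact triangle $\{x_1\le x\le x_2,\ 0\le\psi\le4(x-x_1)\}\subset\Omega$. On its oblique side $\ell=0$, so $j=2u>0$. On the axis $a=0$ and $a_\psi=1$. If $\mu>2\max|a_{\psi\psi}|$, the function $e^{-\mu x}j$ cannot have a negative minimum, either off the axis or on it. Indeed, at such a point $2aj_{\psi\psi}+4a_\psi j_\psi\ge0$ and $j_x\le\mu j$, which contradicts the equation. Hence $j\ge0$. Letting $x_1\to0$, we get
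$$
2u+(4x-\psi)u_\psi\ge0\quad\text{in }\Omega\,,
$$
which is the first claim.

It implies $u(x,\psi)\ge u(x,0)(1-\psi/4x)^2$, and an integration gives $M\ge\frac43xu(x,0)$. On the axis \eqref{e:vm} reduces to $u_x=2u_\psi$, so that $u+xu_x\ge0$ there. The lower bound in \eqref{e:two} follows. The upper bound is \eqref{e:basic}$_2$ for $\psi\ge x$, and for $\psi\le x$ we use $u(x,\psi)\le\frac{16}9u(x,x)$.
\end{proof}

\begin{lem}\label{l:axis}
For each $\delta\in(0,1]$, and for $x\ge2$, $0\le\psi\le(4-\delta)x$,
\begin{equation}\label{e:axis}
|D(x,\psi)|\le C_\delta\,\frac{\psi^2}{x^3}\sup_{x/2\le x'\le x}\|D(x')\|_1\,.
\end{equation}
Consequently $|D|\le C\varphi$ for $x\ge2$ and $0\le\psi\le4T$.
\end{lem}

\begin{proof}
By \eqref{e:Dpsi}, the function $h:=D/\psi^2$ is smooth in $\Omega$, and \eqref{e:lin} becomes
\begin{equation}\label{e:h}
h_x=2\big(A\,(2h+\psi h_\psi)\big)_\psi\,,\qquad A=a/\psi\,.
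\end{equation}
If we put $\psi=|y|^2$ with $y\in\R^6$, this equation reads $h_x=\frac12{\rm div}(A\nabla h)+4A_\psi h$, and $|h|\dd y$ corresponds to a constant multiple of $|D|\dd\psi$.

Consider the cylinder $(1-\delta/8)x<x'\le x$, $\psi<(4-3\delta/4)x$. By \eqref{e:two}, Lemma \ref{l:reg} and scaling, the functions $A$, $1/A$ and $xA_\psi$ are bounded there, independently of $x$. The local bound of the supremum by the $L^1$ norm, suitably rescaled, is \eqref{e:axis}.

By \eqref{e:DP}, $|D|\le C\lambda^2/T^2$ and $\|D\|_1\le CT$. We use \eqref{e:axis} for $\psi\le3x$, and the first of these bounds for $\psi\ge3x$, to conclude that $|D|\le C\varphi$.
\end{proof}

\subsection{A First Approximation}

From now on $t=x+x_0$ and $\ell=4t-\psi$. The defect determines the velocity by a linear formula.

\begin{lem}\label{l:rep}
For all $x>0$,
\begin{equation}\label{e:center}
3M-4t\,u(x,0)=\int\frac D{\psi^2}\,,
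\end{equation}
and, for a.e.\ $\psi\in(0,4t)$,
\begin{equation}\label{e:rep}
u(x,\psi)-U(t,\psi)=\frac D{\psi\ell}+4\ell^2\int_0^\psi\frac{(t-\eta)\,D}{\eta^2(4t-\eta)^4}\dd\eta-\frac{\ell^2}{64t^3}\int\frac D{\eta^2}\dd\eta\,.
\end{equation}
For $x\ge2$,
\begin{equation}\label{e:first}
|u(x,\psi)-U(t,\psi)|\le C\,\frac{1+\ell_+}{t^3}\,.
\end{equation}
Finally, there is $\Lambda_0>4(Q_0+1)$ such that, for large $x$,
\begin{equation}\label{e:a}
|a-a_*|\le\frac{Ca_*}{\lambda}\le\frac{a_*}2\ \text{ if }\lambda\ge\Lambda_0\,,\qquad a\le Ca_*\ \text{ if }\lambda\ge4\,,\qquad P\ge c\varphi\ \text{ if }\Lambda_0\le\lambda\le T\,.
\end{equation}
\end{lem}

\begin{proof}
For a.e.\ $x$, integrating $D_\psi/\psi=2u+\ell u_\psi$ over $(0,\infty)$ gives \eqref{e:center}. Integrating $(u/\ell^2)_\psi=D_\psi/(\psi\ell^3)$ from $0$ to $\psi$, and inserting \eqref{e:center}, gives \eqref{e:rep}. Both identities extend to all $x$ by continuity.

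If $\ell\ge1$, then $\lambda\le C\ell$, and Lemma \ref{l:axis} shows that each term on the right of \eqref{e:rep} is at most $C\ell/t^3$ in absolute value. If $\ell\le1$, then $u\le P/\psi\le C/t^3$ by \eqref{e:DP}, and $U\le C/t^3$. This proves \eqref{e:first}.

In particular $u=U(1+O(1/\lambda))$ for $\lambda\ge\Lambda_0$, if $\Lambda_0$ is large enough. This gives \eqref{e:a}$_3$, since $P\ge\psi u$. As $\lambda$ decreases with $\psi$, the integral $s$ has the same relative accuracy as $u$, and \eqref{e:a}$_1$ follows from \eqref{e:U}. Lastly, let $\psi_*=4T-\Lambda_0$. For $\psi_*\le\psi\le4T-4$, condition \eqref{e:kappa} gives
$$
a(\psi)\le\frac{a(\psi_*)+\psi-\psi_*}{\kappa}\le C\,,
$$
while $a_*\ge c$. This completes the proof of \eqref{e:a}$_2$.
\end{proof}

\subsection{Sharp Decay}

If $a$ were equal to $a_*$, then $T^{-2}\varphi$ would solve \eqref{e:lin}. In fact, a direct computation shows that
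\begin{equation}\label{e:eig}
2(a_*\varphi_\psi)_\psi-\frac{4a_*}\psi\varphi_\psi-\varphi_x=-\frac2T\varphi\,,\qquad 4\Big(\frac{a_*}\psi\Big)_\psi=-\frac1T\,.
\end{equation}
This suggests comparing $D$ with $\varphi$ by means of a relative entropy, in the sense of \cite{MMP}. We fix
$$
p:=\frac{21}{20}\,,\qquad\Theta:=\frac D\varphi\,,\qquad f:=|\Theta|^p\,,\qquad
\cE(x):=\int\varphi f\,,\qquad\cR_\Lambda(x):=\int_{4\le\lambda\le2\Lambda}\frac{\varphi f}\lambda\dd\psi\,.
$$
We recall that $\Theta$ is bounded, and we set it equal to $0$ for $\lambda<4$.

\begin{lem}\label{l:ent}
There is $\Lambda_1\ge\Lambda_0$ with the following property. For large $x$, and for any continuous function $\Lambda=\Lambda(x)$ with $\Lambda_1\le\Lambda\le T/2$,
\begin{equation}\label{e:ent}
\cE'\le-\Big(2p-1-\frac C\Lambda\Big)\frac\cE T+C\,\cR_\Lambda
\end{equation}
in the sense of distributions. The constant $C$ does not depend on $\Lambda$.
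\end{lem}

\begin{proof}
Let $g:=|\Theta|^{p-2}\Theta_\psi^2$, with $g=0$ where $\Theta=0$, so that $|f_\psi|\le2\sqrt{fg}$. We first argue formally and justify the computation at the end. Testing \eqref{e:lin} with $p|\Theta|^{p-2}\Theta$, we get
\begin{equation}\label{e:Eid}
\cE'=-2\int a\cQ-(p-1)\int\varphi_xf\,,
\end{equation}
where
$$
\cQ:=p(p-1)\varphi g+\beta f_\psi+\frac{2p\varphi_\psi}{\psi}f\,,\qquad\beta:=(p-1)\varphi_\psi+\frac{2\varphi}\psi\,.
$$
We have $a_*\le\min\{\psi,\lambda\}$, $|\varphi_\psi|\le2\varphi/a_*$ and $|\varphi_x|\le8\varphi/\lambda$. By Young's inequality,
\begin{equation}\label{e:Q}
\cQ\ge-C\frac{\varphi f}{a_*^2}\,,\qquad|\cQ|\le C\varphi\Big(g+\frac f{a_*^2}\Big)\,.
\end{equation}

Choose a smooth function $\zeta(\lambda)\in[0,1]$ that vanishes for $\lambda\le\Lambda$, equals $1$ for $\lambda\ge2\Lambda$, and satisfies $|\zeta'|\le C/\Lambda$. We split
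$$
a=(1-\zeta)a+\zeta(a-a_*)+\zeta a_*\,,
$$
and put $I:=\int\zeta a_*\varphi g$ and $J:=\int\zeta\varphi f/a_*$.

For $\lambda\le2\Lambda$ the functions $a_*$ and $\lambda$ are comparable. By \eqref{e:Q}$_1$ and \eqref{e:a}$_2$, the first part of $a$ contributes at most $C\cR_\Lambda$ to \eqref{e:Eid}, and so does the term $-(p-1)\int(1-\zeta)\varphi_xf$. By \eqref{e:Q}$_2$ and \eqref{e:a}$_1$, the second part contributes at most $C(I+J)/\Lambda$.

In the third part we integrate the term with $f_\psi$ by parts. There is no boundary term, since $a_*\beta=O(\psi^2)$ at the axis, and the term containing $\zeta'$ is bounded by $C\cR_\Lambda$. By \eqref{e:eig}, the resulting coefficient of $\zeta f$ is
$$
2(a_*\beta)_\psi-\frac{4pa_*\varphi_\psi}{\psi}-(p-1)\varphi_x=-(2p-1)\frac\varphi T\,.
$$
Collecting these estimates, we obtain
\begin{equation}\label{e:pre}
\cE'\le-2p(p-1)I-(2p-1)\frac\cE T+\frac C\Lambda(I+J)+C\cR_\Lambda\,.
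\end{equation}

To estimate $J$, let $w:=(\lambda-\psi)/(4T)$. Then $|w|\le1$ and $(\varphi w)_\psi=2\varphi/a_*-5\varphi/(2T)$. We multiply this identity by $\zeta f$, integrate by parts, and use $|f_\psi|\le f/a_*+a_*g$. The result is the Hardy inequality
$$
J\le I+\frac{3\cE}T+C\cR_\Lambda\,.
$$
If $\Lambda_1$ is large, the terms with $I$ in \eqref{e:pre} then have a nonpositive sum, and \eqref{e:ent} follows.

To justify the computation, replace $|\Theta|^p$ by $\Phi(\Theta)=(\Theta^2+\sigma^2)^{p/2}-\sigma^p$, with $\sigma>0$. The chain rule then gives \eqref{e:Eid} with
$$
\cQ=(\varphi\Theta_\psi+\varphi_\psi\Theta)\Big(\Phi''\Theta_\psi+\frac{2\Phi'}\psi\Big)\,,
$$
and with $-(p-1)f$ replaced by $\Phi-\Theta\Phi'$. Since $|\Phi'|\le C\Phi''|\Theta|$ and $0<\Phi''\le C|\Theta|^{p-2}$, the bound \eqref{e:Q}$_1$ holds uniformly in $\sigma$. It is the only bound used on the first part of $a$. The other two parts are supported in $\Omega$, where $\Theta$ is smooth. There $g$ is locally integrable, as one sees by writing $(p-1)g=(|\Theta|^{p-2}\Theta)_\psi\Theta_\psi$ and integrating by parts. We may thus let $\sigma\to0$ by dominated convergence.
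\end{proof}

Since $\Theta$ is bounded, $\cR_\Lambda\le C\Lambda^2/T^2$. We apply Lemma \ref{l:ent} with a constant $\Lambda$ so large that $2p-1-C/\Lambda>1$, and obtain
\begin{equation}\label{e:E1}
\cE\le\frac CT\qquad\text{for large }x\,.
\end{equation}
This falls just short of the sharp rate. The loss comes from the edge, where we have so far used only that $\Theta$ is bounded. We now improve that information by comparing $D$ with the exact solution $P$.

\begin{lem}\label{l:wash}
For large $x$ there is a function $H=H(x,\cdot)\ge0$ such that
$$
|D|\le Cx^{-1/4}\varphi+H\quad\text{for }4\le\lambda\le\sqrt{x/2}\,,\qquad\|H\|_2\le Ce^{-c\sqrt x}\,.
$$
\end{lem}

\begin{proof}
Let $X$ be large, and consider a point $(x,\psi)$ with $X\le x\le2X$ and $\sqrt X\le\lambda\le2\sqrt X$. On the rectangle $(x-\lambda/16,x]\times(\psi-\lambda/4,\psi+\lambda/4)$, the coefficient $a$ is comparable to $\lambda$, by \eqref{e:a}, and $\varphi$ is comparable to $\lambda^2/T^2$. After dividing both variables by $\lambda$, equation \eqref{e:lin} is uniformly parabolic there, with bounded coefficients. The local bound of the supremum by the $L^p$ norm, and \eqref{e:E1}, give
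$$
|\Theta(x,\psi)|^p\le\frac{C}{\lambda\varphi T}\le\frac{CT}{\lambda^3}\le CX^{-1/2}\,.
$$
In view of \eqref{e:a}$_3$, we have $|D|\le\epsilon P$ at all these points, where $\epsilon=CX^{-1/4}$.

For $X\le x\le2X$, define $H_\pm:=(\pm D-\epsilon P)_+$ where $\lambda\le2\sqrt X$, and $H_\pm:=0$ elsewhere. Since $H_\pm$ vanishes for $\lambda\ge\sqrt X$, we may test the equation \eqref{e:lin} for $\pm D-\epsilon P$ with $e^{-\mu\lambda}H_\pm/\psi^2$, where $\mu>0$. We find
$$
\frac{\rm d}{{\rm d}x}\int e^{-\mu\lambda}\frac{H_\pm^2}{\psi^2}\le\int(-4\mu+a\mu^2)\,e^{-\mu\lambda}\frac{H_\pm^2}{\psi^2}\,.
$$
By \eqref{e:a}$_2$, $a\le C_1\sqrt X$ on the support of $H_\pm$. We choose $\mu=1/(C_1\sqrt X)$. Then the integral decays at least like $e^{-3\mu(x-X)}$, and the weight $e^{-\mu\lambda}$ is comparable to $1$ on that support. As $D$ is bounded, $\|H_\pm(2X)\|_2\le Ce^{-c\sqrt X}$. We take $x=2X$ and $H=H_++H_-$, and recall from \eqref{e:DP} that $P\le C\varphi$ for $4\le\lambda\le T$.
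\end{proof}

\begin{prop}\label{p:dec}
For $x\ge1$ we have $\|D(x)\|_1\le C/x$.
\end{prop}

\begin{proof}
By \eqref{e:DP} it suffices to consider large $x$. We apply Lemma \ref{l:ent} with $\Lambda=T^{1/20}$. By Lemma \ref{l:wash},
$$
\cR_\Lambda\le C\Lambda^2T^{-2-p/4}=CT^{-2p-1/16}\,,
$$
the contribution of $H$ being smaller than any power of $T$. Hence
$$
(T^{2p-1}\cE)'\le CT^{-21/20}\,T^{2p-1}\cE+CT^{-17/16}\,,
$$
and Gronwall's inequality gives $\cE\le CT^{1-2p}$. Finally, by H\"older's inequality,
$$
\|D\|_1=\int\varphi|\Theta|\le\cE^{1/p}\Big(\int_0^{4T}\varphi\dd\psi\Big)^{1-1/p}\le\frac CT\,.\qedhere
$$
\end{proof}

\section{The Convergence Result}\label{s:res}

We can now state and prove the main theorems. The first one concerns jets with no nozzle at all, and the other two describe the far field of a jet from a nozzle.

\subsection{Uniqueness of the Point-Source Jet}

\begin{theo}\label{t:point}
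Let $u$ be a jet with momentum $M$ such that $\int\psi u\to0$ as $x\to0$. Then $u=U$.
\end{theo}

\begin{proof}
By \eqref{e:cons}, $x_0=0$. Thus $D_0(x,0)=0$, and \eqref{e:basic} and \eqref{e:cons} show that $\|D_0(x_1)\|_\infty\le Cx_1$ for all $x_1>0$. We apply Theorem \ref{t:max} to $\pm D_0$ and let $x_1\to0$, which gives $D_0\equiv0$. For $\psi>4x$ both terms of $D_0$ are nonpositive, so $u=0$ there. For $\psi<4x$, \eqref{e:Dpsi} shows that $u$ is a multiple of $(4x-\psi)^2$, and the factor is fixed by $\int u=M$.
\end{proof}

The hypothesis holds whenever the flux $Q(x)$ tends to $0$ with $x$. In particular, every discretely self-similar jet is Schlichting's. Indeed, if $u(x,\psi)=\sigma u(\sigma x,\sigma\psi)$ for some $\sigma\ne1$, then \eqref{e:cons} forces $x_0=0$.

\subsection{Convergence and Its Exact Rate}

\begin{theo}\label{t:main}
Let $u$ be any jet issuing from a nozzle profile $u_0$, and let $M$ and $x_0$ be given by \eqref{e:x0}. Then the following statements hold.

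\smallskip\noindent{\rm (a) Entrainment and axial speed.} For all $x>0$ we have $4x\le Q(x)\le4(x+Q_0)$. The function $xu(x,0)$ is nondecreasing and tends to $3M/4$.

\smallskip\noindent{\rm (b) Uniform convergence.} For $x\ge2$ we have $\|u(x,\cdot)-U(x,\cdot)\|_\infty\le Cx^{-2}$.

\smallskip\noindent{\rm (c) Virtual origin.} For every $b>0$ there are $x_b$ and $C_b$ such that, in the region $x\ge x_b$, $0\le r\le bx$, the jet is a classical solution of the differential equations \eqref{e:phys}, and its axial velocity in the physical variables satisfies
\begin{equation}\label{e:main}
\Big|\frac{u(x,r)}{U^\sharp(x+x_0,r)}-1\Big|\le\frac{C_b}{x^3}\,.
\end{equation}
\end{theo}

\begin{proof}
Statement (b) follows from \eqref{e:first}, because $\|U(t,\cdot)-U(x,\cdot)\|_\infty\le Cx^{-2}$. Statement (a) follows from Lemmas \ref{l:edge} and \ref{l:AB}, and from (b).

To prove (c), fix $\delta\in(0,1]$. By Proposition \ref{p:dec} and \eqref{e:axis},
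$$
|D|\le C_\delta\frac{\psi^2}{x^4}\quad\text{for }\psi\le(4-\delta)x\,,\qquad\int\frac{|D|}{\psi^2}\le\frac C{x^3}\,.
$$
On the same range of $\psi$, formula \eqref{e:rep} then gives $|u-U(t,\cdot)|\le C_\delta x^{-4}$, while $U(t,\cdot)\ge c_\delta/x$. Hence, by \eqref{e:vm} and \eqref{e:U},
$$
u=\frac{3M}{4t}\Big(1+\frac\psi\ell\Big)^{-2}\big(1+O(x^{-3})\big)\,,\qquad
\frac{3Mr^2}{32t^2}=\frac\psi\ell\,\big(1+O(x^{-3})\big)\,.
$$
Eliminating $\psi/\ell$ and recalling \eqref{e:Uphys}, we obtain \eqref{e:main} for $\psi\le(4-\delta)x$. The second relation also shows that this set contains $\{r\le bx\}$ when $\delta$ is small and $x$ is large. It lies in $\Omega$, where the jet is smooth and positive.
\end{proof}

Our last result shows that neither the origin nor the exponent in \eqref{e:main} can be improved.

\begin{theo}\label{t:sharp}
Let $u$ be as in Theorem \ref{t:main}.

\smallskip\noindent{\rm (a)} For every $\xi\in\R$,
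$$
\lim_{x\to\infty}x\Big(\frac{u(x,0)}{U(x+\xi,0)}-1\Big)=\xi-x_0\,.
$$
{\rm (b)} If $u_0$ is constant on $(0,Q_0)$, then for every $\varepsilon>0$ and all large $x$,
$$
1-\frac{u(x,0)}{U(x+x_0,0)}\ge x^{-3-\varepsilon}\,.
$$
\end{theo}

\begin{proof}
Statement (a) follows from \eqref{e:main} at $r=0$.

For the uniform profile, $x_0=Q_0/2$ and $D(0,\psi)=\psi^2u_0(\psi)\ge0$. Theorem \ref{t:max}, applied to $-D$ with arbitrary $k>0$, gives $D\ge0$ for all $x$.

We claim that $h=D/\psi^2$ is positive on $[0,4x)$ for all large $x$. Otherwise, the strong maximum principle for \eqref{e:h}, regarded as an equation in $\R^6$, would give $h\equiv0$ in $\Omega$. On the axis we would have $2u+4tu_\psi=0$ and $u_x=2u_\psi$, so $tu(x,0)$ would be constant. By Theorem \ref{t:main}(a) the constant would be $3M/4$. Then \eqref{e:center} and $D\ge0$ would force $D\equiv0$, in contradiction with the initial data.

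Fix $\delta\in(0,1/4]$, and put $y=\psi/(4t)$ and $k=D/y^2$. In the variables $(t,y)$, equation \eqref{e:h} becomes
$$
t\,k_t=\mathcal L_Ak:=\tfrac12\big(A(2k+yk_y)\big)_y+yk_y+2k\,.
$$
By \eqref{e:a}, $A\to1-y$ uniformly on $[0,1-\delta]$ as $t\to\infty$. By \eqref{e:two} and Lemma \ref{l:reg}, the convergence holds in $C^1$. For $z:=1-\delta-y$ we compute
$$
\mathcal L_{1-y}\,z^2=-2z^2+\delta(y-3z)\ge-(2+16\delta)z^2+\frac\delta2\qquad\text{on }[0,1-\delta]\,.
$$
Hence $t^{-2-16\delta}z^2$ is a subsolution for large $t$, and it vanishes at $y=1-\delta$. By the claim, a small positive multiple of it lies below $k$ at some large $t$. The comparison principle, used on the axis as in Lemma \ref{l:AB}, then gives $k\ge ct^{-2-16\delta}z^2$ from there on. Therefore $\int D/\psi^2\ge ct^{-3-16\delta}$. By \eqref{e:center}, the quantity in (b) equals $(3M)^{-1}\int D/\psi^2$, and it suffices to choose $16\delta<\varepsilon$.
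\end{proof}

\appendix
\section{Proof of Theorem \ref{t:ex}}

Let $N:=\|u_0\|_\infty$. We fix $X>0$ and a small $\varepsilon\in(0,N)$ such that $L:=\varepsilon^{-1/4}>Q_0+1$. We first solve
\begin{equation}\label{e:app}
u_x=(2a[u]u_\psi)_\psi\ \text{ in }(0,X)\times(0,L)\,,\qquad u_\psi(x,L)=0\,,\qquad u(0,\cdot)=\max\{u_0,\varepsilon\}\,.
\end{equation}
As in Lemma \ref{l:reg}, we regard this as a problem for radial functions on a disc in $\R^2$.

\medskip\noindent{\it Step 1: the approximate problem.} Let $\mathcal C$ be the closed convex set of functions $w\in L^2((0,X)\times(0,L))$ such that $\varepsilon\le w\le N$ and $w(x,\cdot)$ satisfies \eqref{e:kappa} for a.e.\ $x$. For $w\in\mathcal C$ we have $\varepsilon/N\le a[w]/\psi\le1/\kappa$. The linear problem obtained from \eqref{e:app} by replacing $a[u]$ with $a[w]$ is thus uniformly parabolic. It has a unique weak solution $u=\mathcal Sw$, and $\varepsilon\le u\le N$.

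We check that $u$ satisfies \eqref{e:kappa}. Suppose first that $a/\psi$ and the initial datum are smooth, and that the datum is constant near $L$. The function
$$
\Psi(x,\psi_1,\psi_2):=\kappa u(x,\psi_2)-u(x,\psi_1)\,,\qquad0\le\psi_1\le\psi_2\le L\,,
$$
is nonpositive for $x=0$ and for $\psi_1=\psi_2$. It solves
$$
\Psi_x=\sum_{i=1}^2\big(2a(x,\psi_i)\Psi_{\psi_i}\big)_{\psi_i}\,.
$$
At a positive maximum of $e^{-x}\Psi$ the left side is positive, while each term on the right is nonpositive. This remains true if $\psi_1=0$, where $a=0$ and $a_\psi>0$, and if $\psi_2=L$, where $\Psi_{\psi_2}=0$. Hence $\Psi\le0$.

In general we approximate $a/\psi$ almost everywhere by smooth functions with the same bounds. We approximate the datum by averages of its translates $\psi\mapsto\max\{u_0(\psi+\eta),\varepsilon\}$, $\eta>0$, which satisfy \eqref{e:kappa}. The corresponding solutions converge weakly to $u$, so $u\in\mathcal C$.

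The energy estimate and the Aubin--Lions lemma \cite{Sim} show that $\mathcal S(\mathcal C)$ is relatively compact. If $w_n\to w$ in $\mathcal C$, then $a[w_n]\to a[w]$ in measure, and so $\mathcal Sw_n\to\mathcal Sw$. By Schauder's theorem, \eqref{e:app} has a solution $u^\varepsilon\in\mathcal C$.

\medskip\noindent{\it Step 2: uniform bounds.} We drop the superscript and integrate over $(0,L)$. The mass $\int u$ is constant. Since $q=2au_\psi=(au)_\psi-u$ and $au\ge0$,
$$
\frac{\rm d}{{\rm d}x}\int\psi u=-\int q\le\int u\,,\qquad
\frac{\rm d}{{\rm d}x}\int\psi^2u=-2\int\psi q\le\Big(2+\frac2\kappa\Big)\int\psi u\,.
$$
As $\varepsilon L^3\to0$, the integral $\int(1+\psi^2)u$ is bounded on $[0,X]$, uniformly in $\varepsilon$. Testing \eqref{e:app} with $\log u$, we obtain
$$
\frac{\rm d}{{\rm d}x}\int u\log u=-2\int su_\psi^2\,.
$$
We have $-\psi u-e^{-\psi-1}\le u\log u\le u\log N$ and $s\ge\psi/N$. It follows that
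\begin{equation}\label{e:H1}
\frac1N\int_0^X\!\!\int\psi u_\psi^2\le\int_0^X\!\!\int su_\psi^2\le C(X)\,.
\end{equation}
In particular $\psi^{-1/2}q$ is bounded in $L^2$.

\medskip\noindent{\it Step 3: the limit.} We let $\varepsilon\to0$ and $X\to\infty$ along a diagonal sequence; the bounds of Step 2 hold on each fixed interval of $x$. By \eqref{e:H1} and the Aubin--Lions lemma, we may assume that $u^\varepsilon\to u$ almost everywhere and in $L^2_{\rm loc}$, and that $\psi^{1/2}u^\varepsilon_\psi$ converges weakly in $L^2_{\rm loc}$ to $\psi^{1/2}u_\psi$. The limit is bounded by $N$ and satisfies \eqref{e:kappa}.

It remains to identify the limit of $q^\varepsilon$. Consider a point $(x,\psi)$ where $u^\varepsilon\to u>0$. By \eqref{e:kappa}, the functions $1/u^\varepsilon(x,\cdot)$ are uniformly bounded on $(0,\psi)$. Dominated convergence then gives $a[u^\varepsilon]\to a[u]$ almost everywhere in $\{u>0\}$. Since $a[u^\varepsilon]\le\psi/\kappa$, we deduce that $q^\varepsilon\rightharpoonup2a[u]u_\psi$ on that set.

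On $\{u=0\}$ we use
$$
|q^\varepsilon|=2\,(a[u^\varepsilon]u^\varepsilon)^{1/2}\,(s^\varepsilon)^{1/2}|u^\varepsilon_\psi|\le2\Big(\frac{\psi u^\varepsilon}{\kappa}\Big)^{1/2}(s^\varepsilon)^{1/2}|u^\varepsilon_\psi|\,.
$$
By \eqref{e:H1}, the right side tends to $0$ in $L^1_{\rm loc}$ on that set. Thus $u$ satisfies the weak form of \eqref{e:vm}, with initial datum $u_0$.

Finally, $u\in L^2(H^1_{\rm loc})$ and $u_x\in L^2(H^{-1}_{\rm loc})$ on bounded intervals of $x$, up to $x=0$. Hence $u$ is continuous with values in $L^2_{\rm loc}$. The bound on $\int\psi^2u$ improves this to continuity in $L^1_1$. Therefore $u$ is a jet issuing from $u_0$. \qed

\end{document}
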